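\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hil}{\mathcal{H}}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The Schur-Horn theorem for finite spectrum: a short proof]
{A Short Proof of the Schur-Horn Theorem for Operators with Finite Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{diagonals of self-adjoint operators, majorization, Schur-Horn theorem, Kadison's theorem}
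\subjclass[2020]{Primary: 47B15, Secondary: 15A42, 46C05}

\begin{abstract}
Bownik and Jasper determined the diagonals of a self-adjoint operator with finitely many eigenvalues of prescribed multiplicities. We give a short proof of their theorem, over the real or complex scalars, in which the only result on diagonals taken as known is the Schur-Horn theorem for finite matrices. In the summable case the tail of the diagonal is merged into at most four numbers, and the matrix theorem is applied once. The non-summable case is then deduced from the summable one. Kadison's theorem on projections is obtained as a special case.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues and the diagonal entries of a self-adjoint matrix are related by a theorem of Schur \cite{schur} and Horn \cite{horn}; see also \cite[Section 9.B]{moa}.

\begin{thm}[Schur-Horn theorem]\label{horn}
Let $x_1\ge\dots\ge x_N$ and $\lambda_1\ge\dots\ge\lambda_N$. The conditions
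\begin{equation}\label{horn1}
\sum_{i=1}^{l}x_i\le\sum_{i=1}^{l}\lambda_i\quad(1\le l\le N),
\qquad \sum_{i=1}^{N}x_i=\sum_{i=1}^{N}\lambda_i
\end{equation}
hold exactly when some self-adjoint $N\times N$ matrix has diagonal $\{x_i\}$ and eigenvalues $\{\lambda_i\}$. The matrix can be chosen real.
\end{thm}

In infinite dimensions new phenomena appear already for two eigenvalues. Kadison \cite{k1,k2} found that the diagonals of projections are subject to an integrality condition if they approach $\{0,1\}$ summably, and to no condition, beyond lying in $[0,1]$, otherwise. Other proofs of one or both directions of his theorem are given in \cite{ar,a,carp,kla,kl}. Jasper \cite{jj} treated three eigenvalues. Bownik and Jasper \cite{npt} then settled the problem for every finite spectrum with prescribed multiplicities, and gave a variant without multiplicities in \cite{nomult}. Later work includes a general sufficient condition of M\"uller and Tomilov \cite{mt} and the series \cite{bj1,bj2,bj3} on arbitrary self-adjoint operators. A survey is given in \cite{lw}.

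The proof in \cite{npt} is long. It starts from Kadison's theorem, a Schur-Horn theorem for finite rank operators, and an existence theorem from \cite{jj}. It then shows that two notions of majorization, of Riemann and of Lebesgue type, are equivalent, realizes the first by a case analysis, and decouples a general diagonal into three parts. The more general theorem of \cite{bj2} also passes through the equivalence of these two notions, and it relies on \cite{mt} in the non-summable case. The purpose of this paper is to prove the theorem of \cite{npt} directly from Theorem \ref{horn}, without any of these tools.

We keep the notation of \cite{npt}. Index sets are countable, Hilbert spaces are separable and either real or complex, and projections are orthogonal. An operator $E$ \emph{has diagonal} $\{d_i\}_{i\in I}$ if $d_i=\langle Ee_i,e_i\rangle$ for some orthonormal basis $\{e_i\}_{i\in I}$.

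\begin{defn}\label{conv}
Fix integers $m,n,p\ge0$, real numbers $A_{-m}<\dots<A_{n+p+1}$, and multiplicities $N_j\in\N\cup\{\infty\}$ such that
\[
A_0=0,\qquad A_{n+1}=B,\qquad N_0=N_{n+1}=\infty,\qquad
N_j<\infty\ \text{ if } j<0 \text{ or } j>n+1.
\]
A self-adjoint operator $E$ has the \emph{eigenvalue-multiplicity list} $\{(A_j,N_j)\}$ if its spectrum consists of the $A_j$ and $\dim\ker(E-A_j)=N_j$ for every $j$. We write
\[
S=\{-m,\dots,n+p+1\}\setminus\{0,n+1\}.
\]
For a real sequence $\{d_i\}_{i\in I}$ and $0<\alpha<B$ put
\[
C(\alpha)=\sum_{d_i<\alpha}d_i,\qquad D(\alpha)=\sum_{d_i\ge\alpha}(B-d_i),
\]
where a series that does not converge absolutely is given the value $\infty$.
\end{defn}

Every finite list with at least two infinite multiplicities takes this form after a translation.

\begin{thm}[Bownik-Jasper {\cite[Theorem 1.3]{npt}}]\label{main}
Let $\{(A_j,N_j)\}$ be as in Definition \ref{conv}. A sequence $\{d_i\}_{i\in I}$ in $[A_{-m},A_{n+p+1}]$ is a diagonal of a self-adjoint operator with this eigenvalue-multiplicity list if and only if it satisfies \textup{(i)--(iii)} below.
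\begin{enumerate}
\item Lower exterior majorization:
\begin{equation}\label{low}
\sum_{d_i\le A_r}(A_r-d_i)\le\sum_{j<r}(A_r-A_j)N_j\qquad(-m\le r\le0).
\end{equation}
\item One of two alternatives.
\begin{itemize}
\item Non-summability: $C(B/2)=\infty$ or $D(B/2)=\infty$.
\item Interior majorization: $C(B/2)$, $D(B/2)$ and $N_1,\dots,N_n$ are all finite,
\begin{gather}
\label{inf}
|\{i:d_i<B/2\}|=|\{i:d_i\ge B/2\}|=\infty,\\
\label{trace}
C(B/2)-D(B/2)=\sum_{j\in S}A_jN_j+kB\quad\text{for some }k\in\Z,
\end{gather}
and for $1\le r\le n$,
\begin{equation}\label{int}
\begin{split}
&(B-A_r)C(A_r)+A_rD(A_r)\\
&\qquad\ge(B-A_r)\sum_{j\in S,\ j\le r}A_jN_j+A_r\sum_{j\in S,\ j>r}(B-A_j)N_j.
\end{split}
\end{equation}
\end{itemize}
\item Upper exterior majorization:
\begin{equation}\label{up}
\sum_{d_i\ge A_r}(d_i-A_r)\le\sum_{j>r}(A_j-A_r)N_j\qquad(n+1\le r\le n+p+1).
\end{equation}
\end{enumerate}
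\end{thm}

In particular, only the first alternative in (ii) can occur when three or more multiplicities are infinite.

Two observations account for the brevity of our proof. First, majorization needs to be tested only at the eigenvalues, and the test functions are affine on short intervals on either side of $0$ and of $B$. A summable tail can therefore be merged into at most four numbers with no loss in any inequality. This leaves a finite problem, in which the exterior and interior inequalities are handled together and cases of equality need no attention. Second, a non-summable sequence can absorb arbitrary diagonal entries from $[0,B]$. This allows us to add one entry that corrects the trace, and so to reduce the non-summable case to the summable one.

Several ingredients have earlier sources. Describing majorization by convex functions goes back to Schur and to Hardy, Littlewood and P\'olya, see \cite{moa}, and the sums in \eqref{maj} below are variants of the majorization functions of \cite[Section 8]{npt} and \cite{bj2}. Tails of sequences in $[0,1]$ are merged in \cite[Lemma 8.3]{npt}, but there the effect on diagonals is deduced from Theorem \ref{main}, whereas we argue in the opposite direction. For projections, Argerami \cite{ar} already derived the summable case from Theorem \ref{horn}. The origins of the individual lemmas are indicated where they are proved. Statement numbers refer to the arXiv versions of the cited papers.

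Section 2 rewrites the conditions and shows how to replace one diagonal entry by many. Necessity is proved in Section 3, and sufficiency in Sections 4 and 5. Section 6 recovers Kadison's theorem and the companion result of \cite{npt} for a single infinite multiplicity.

\section{Preliminaries}

Theorem \ref{main} is invariant under scaling, so from now on $B=1$. Given $\{d_i\}_{i\in I}$, let $q_i=0$ if $d_i<1/2$ and $q_i=1$ otherwise. Both $C(1/2)$ and $D(1/2)$ are finite exactly when
\begin{equation}\label{summ}
\sum_{i\in I}|d_i-q_i|<\infty.
\end{equation}
We call this the \emph{summable case}. In this case $C(1/2)-D(1/2)=\sum_i(d_i-q_i)$. Moreover, each compact subset of $(0,1)$ contains only finitely many terms, so $C(\alpha)$ and $D(\alpha)$ are finite for all $\alpha\in(0,1)$.

Write $x_+=\max(x,0)$. For $t\in\R$, let $\varphi_t$ be the convex function that vanishes at $0$ and $1$ and differs from $x\mapsto(x-t)_+$ by an affine function. Explicitly,
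\begin{equation}\label{phi}
\varphi_t(x)=
\begin{cases}
(t-x)_+ & t\le0,\\
-\min\{(1-t)x,\ t(1-x)\} & 0<t<1,\\
(x-t)_+ & t\ge1.
\end{cases}
\end{equation}
The minimum equals $(1-t)x$ for $x\le t$ and $t(1-x)$ for $x\ge t$. Hence, with the convention $\infty\cdot0=0$, the inequality
\begin{equation}\label{maj}
\sum_{i\in I}\varphi_t(d_i)\le\sum_{j\in S}N_j\varphi_t(A_j)
\end{equation}
at $t=A_r$ is \eqref{low} if $r\le0$, is \eqref{up} if $r\ge n+1$, and in the summable case is \eqref{int} if $1\le r\le n$.

Since $N_0=N_{n+1}=\infty$, taking a direct sum with a projection does not change the eigenvalue-multiplicity list. This suggests the following notion, in which $[c]$ denotes multiplication by $c$ on a one dimensional space.

\begin{defn}
A real number $c$ \emph{expands} to a sequence if $[c]\oplus P$ has that sequence as a diagonal for some projection $P$. We allow $P$ to act on the zero space, so $c$ expands to itself.
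\end{defn}

Expansions can be carried out simultaneously inside any operator; compare the block argument in \cite[Lemma 2.4]{bjs}.

\begin{lem}\label{subst}
Let $E$ have diagonal $\{c_l\}$, and let $\{I_l\}$ be a partition of $I$ with the same index set. Suppose that each $c_l$ expands to $\{d_i\}_{i\in I_l}$ by means of a projection $P_l$. Then $E\oplus\bigoplus_lP_l$ has diagonal $\{d_i\}_{i\in I}$.
\end{lem}

\begin{proof}
Let $\{f_l\}$ be an orthonormal basis with $\langle Ef_l,f_l\rangle=c_l$, and let $P_l$ act on $\Hil_l$. The whole space is the orthogonal sum of the subspaces $\lspan\{f_l\}\oplus\Hil_l$, and the compression of $E\oplus\bigoplus_lP_l$ to the $l$th of them is $[c_l]\oplus P_l$. Choose in each subspace a basis giving the diagonal $\{d_i\}_{i\in I_l}$, and take the union of these bases.
\end{proof}

We need two kinds of expansion. The first is the standard rank one construction, as in \cite[Lemma 2.2]{carp}.

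\begin{lem}\label{rank1}
Let $q\in\{0,1\}$ and $G\ne\varnothing$. Suppose that the numbers $d_i-q$, $i\in G$, are all nonnegative or all nonpositive, and have a finite sum $s$. Then $q+s$ expands to $\{d_i\}_{i\in G}$ by means of $q\mathbf I$, where $\mathbf I$ is the identity on a space of dimension $|G|-1$.
\end{lem}

\begin{proof}
Let $u=\{|d_i-q|^{1/2}\}\in\ell^2(G)$. With the appropriate sign, the operator $f\mapsto qf\pm\langle f,u\rangle u$ on $\ell^2(G)$ has diagonal $\{d_i\}_{i\in G}$. It is unitarily equivalent to $[q+s]\oplus q\mathbf I$.
\end{proof}

The second is a special case of \cite[Theorem 4.2]{jj}, which we prove directly by a chain of plane rotations. Such chains are used in \cite{kw}, see also \cite{kla}, and the product test for completeness is that of Bownik, Jasper and Siudeja \cite[Lemma 3.1]{bjs}.

\begin{lem}\label{chain}
Let $\{d_i\}_{i=1}^\infty$ be a sequence in $(0,1)$ with $\sum_i\min(d_i,1-d_i)=\infty$. Then every $c\in[0,1]$ expands to $\{d_i\}_{i=1}^\infty$.
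\end{lem}

\begin{proof}
Put $c_0=c$. Given $c_{i-1}\in[0,1]$, let $b_i=0$ if $d_i\le c_{i-1}$ and $b_i=1$ otherwise. Then $d_i$ lies between $c_{i-1}$ and $b_i$, so we can define $\theta_i,c_i\in[0,1]$ by
\[
d_i=\theta_ic_{i-1}+(1-\theta_i)b_i,\qquad c_i=(1-\theta_i)c_{i-1}+\theta_ib_i.
\]
Since $\theta_i\ge\theta_i|c_{i-1}-b_i|=|d_i-b_i|\ge\min(d_i,1-d_i)$, we have $\sum_i\theta_i=\infty$.

Let $T$ be the diagonal operator with entries $c,b_1,b_2,\dots$ in an orthonormal basis $f_0,f_1,f_2,\dots$. It is the direct sum of $[c]$ and a projection. Put $v_0=f_0$ and, for $i\ge1$,
\[
e_i=\sqrt{\theta_i}\,v_{i-1}+\sqrt{1-\theta_i}\,f_i,\qquad
v_i=\sqrt{1-\theta_i}\,v_{i-1}-\sqrt{\theta_i}\,f_i.
\]
By induction, $e_1,\dots,e_i,v_i$ is an orthonormal basis of $\lspan\{f_0,\dots,f_i\}$. Thus $\langle Tv_{i-1},f_i\rangle=0$, and a second induction gives $\langle Te_i,e_i\rangle=d_i$ and $\langle Tv_i,v_i\rangle=c_i$. For fixed $l$ and $i>l$,
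\[
\dist\big(f_l,\lspan\{e_1,\dots,e_i\}\big)^2=|\langle f_l,v_i\rangle|^2\le\prod_{h=l+1}^{i}(1-\theta_h).
\]
The product tends to $0$ as $i\to\infty$, so the orthonormal sequence $\{e_i\}$ is a basis.
\end{proof}

\section{Necessity of exterior and interior majorization}

All the inequalities will follow from convexity. The trace condition requires Kadison's integrality theorem. As in \cite{k2}, we prove it by showing that the sum in question is arbitrarily close to an integer.

\begin{lem}\label{integer}
Let $\{a_i\}_{i\in I}$ be a diagonal of a projection $P$. If $q_i\in\{0,1\}$ and $\sum_i|a_i-q_i|<\infty$, then $\sum_i(a_i-q_i)\in\Z$.
\end{lem}

\begin{proof}
Let $(P_{il})$ be the matrix of $P$ with $P_{ll}=a_l$, so that $\sum_i|P_{il}|^2=a_l$. For finite $F\subset I$, the submatrix $M=(P_{il})_{i,l\in F}$ satisfies
\[
\tr(M-M^2)=\sum_{l\notin F}\sum_{i\in F}|P_{il}|^2\le\sum_{l\notin F}(a_l-a_l^2)\le\sum_{l\notin F}|a_l-q_l|.
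\]
Each eigenvalue $\mu$ of $M$ lies in $[0,1]$, and hence $\dist(\mu,\Z)\le2(\mu-\mu^2)$. Therefore
\[
\dist\Big(\sum_{i\in F}(a_i-q_i),\Z\Big)=\dist(\tr M,\Z)\le2\sum_{l\notin F}|a_l-q_l|.
\]
Now let $F$ increase to $I$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
Let $E=\sum_jA_jP_j$ be the spectral decomposition of an operator with the given list, and let $d_i=\langle Ee_i,e_i\rangle$. The numbers $w_{ij}=\langle P_je_i,e_i\rangle\ge0$ satisfy
\[
\sum_jw_{ij}=1,\qquad\sum_jA_jw_{ij}=d_i,\qquad\sum_iw_{ij}=N_j.
\]
Since $\varphi_t$ is convex and vanishes at $0$ and $1$,
\begin{equation}\label{jensen}
\varphi_t(d_i)\le\sum_{j\in S}\varphi_t(A_j)w_{ij}.
\end{equation}
For $t\notin(0,1)$ all terms are nonnegative, and summing over $i$ gives \eqref{maj}. This proves (i) and (iii).

To prove (ii) we may assume \eqref{summ}. Let $0<t<1$. The left side of \eqref{jensen} is absolutely summable in $i$, and so are the terms on the right with $j<0$ or $j>n+1$. For $1\le j\le n$ we have $\varphi_t(A_j)<0$, so the right side would sum to $-\infty$ if one of $N_1,\dots,N_n$ were infinite. Hence these multiplicities are finite. Summing \eqref{jensen} now gives \eqref{maj}, and thus \eqref{int}.

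Let $a_i=w_{i,n+1}$ be the diagonal of $P_{n+1}$. The sequence $d_i-a_i=\sum_{j\in S}A_jw_{ij}$ is absolutely summable, with sum $\sum_{j\in S}A_jN_j$. Consequently $\sum_i|a_i-q_i|<\infty$, and by Lemma \ref{integer}
\[
\sum_i(d_i-q_i)-\sum_{j\in S}A_jN_j=\sum_i(a_i-q_i)\in\Z.
\]
This is \eqref{trace}. Finally, $\sum_ia_i=N_{n+1}=\infty$ and $\sum_i(1-a_i)\ge N_0=\infty$. It follows that $\sum_iq_i=\sum_i(1-q_i)=\infty$, which is \eqref{inf}.
\end{proof}

\section{Sufficiency in the summable case}

In this section we merge the tail of the diagonal, apply Theorem \ref{horn}, and expand the tail again.

\begin{thm}\label{sumthm}
If $\{d_i\}_{i\in I}$ satisfies lower exterior, upper exterior and interior majorization, then it is a diagonal of a self-adjoint operator with the list $\{(A_j,N_j)\}$.
\end{thm}

\begin{proof}
Let $k$ be as in \eqref{trace}, and put $L=\sum_{j\in S}N_j<\infty$ and $\delta=\min_j(A_{j+1}-A_j)$. By \eqref{inf} and \eqref{summ}, there is a finite set $F\subset I$ on which $q_i$ takes each of the values $0$ and $1$ at least $L+|k|$ times, and for which
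\[
\sum_{i\notin F}|d_i-q_i|\le\delta.
\]
Partition $I$ into finitely many nonempty classes as follows. Each element of $F$ is a class by itself. The set $I\setminus F$ is divided into at most four classes, according to the value of $q_i$ and to whether $d_i\ge q_i$ or $d_i<q_i$. For a class $G$, let $q_G$ be the common value of $q_i$ on $G$, and put
\[
x_G=q_G+\sum_{i\in G}(d_i-q_G).
\]
If $t$ is one of the $A_j$, then
\begin{equation}\label{merge}
\varphi_t(x_G)=\sum_{i\in G}\varphi_t(d_i).
\end{equation}
This is trivial for a singleton. For $G\subset I\setminus F$, one of the intervals $[q_G-\delta,q_G]$ and $[q_G,q_G+\delta]$ contains $x_G$ and all $d_i$, $i\in G$. Since $t$ is not an interior point of this interval, $\varphi_t(x)$ is a constant multiple of $x-q_G$ on it, and \eqref{merge} follows.

Let $\nu_0$ and $\nu_1$ be the numbers of classes with $q_G=0$ and $q_G=1$, and let $N=\nu_0+\nu_1$. Arrange the $x_G$ as $x_1\ge\dots\ge x_N$. Let $\lambda_1\ge\dots\ge\lambda_N$ consist of
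\[
N_j\text{ copies of }A_j\ \ (j\in S),\qquad \nu_1+k\text{ ones},\qquad \nu_0-k-L\text{ zeros}.
\]
These counts are nonnegative by the choice of $F$, and they add up to $N$. By \eqref{trace},
\[
\sum_{i=1}^Nx_i=\nu_1+\sum_{j\in S}A_jN_j+k=\sum_{i=1}^N\lambda_i.
\]
Fix $1\le l\le N$ and take $t=\lambda_l$. By \eqref{merge} and \eqref{maj}, $\sum_i\varphi_t(x_i)\le\sum_i\varphi_t(\lambda_i)$. An affine function has equal sums over the two lists, so in this inequality $\varphi_t(x)$ may be replaced by $(x-t)_+$. Hence
\[
\sum_{i=1}^l(x_i-t)\le\sum_{i=1}^N(x_i-t)_+\le\sum_{i=1}^N(\lambda_i-t)_+=\sum_{i=1}^l(\lambda_i-t).
\]
This proves \eqref{horn1}, and Theorem \ref{horn} gives a self-adjoint matrix $M$ with eigenvalues $\{\lambda_i\}$ and diagonal $\{x_G\}$.

By Lemmas \ref{rank1} and \ref{subst}, the operator
\[
E=M\oplus\bigoplus_Gq_G\mathbf I_G
\]
has diagonal $\{d_i\}_{i\in I}$, where $\mathbf I_G$ is the identity in dimension $|G|-1$. By \eqref{inf} there is an infinite class with $q_G=0$ and an infinite class with $q_G=1$. Thus $0$ and $1$ have infinite multiplicity, and $E$ has the required list.
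\end{proof}

\section{Sufficiency in the non-summable case}

We now apply Theorem \ref{sumthm} with the interior eigenvalues left out. The device of cutting a divergent series into infinitely many divergent ones also appears in \cite{carp,jj,mt}.

\begin{thm}\label{nonsumthm}
If $\{d_i\}_{i\in I}$ satisfies lower and upper exterior majorization and \eqref{summ} fails, then it is a diagonal of a self-adjoint operator with the list $\{(A_j,N_j)\}$.
\end{thm}

\begin{proof}
Let $J=\{i:0<d_i<1\}$. By \eqref{low} with $r=0$ and \eqref{up} with $r=n+1$, we have $\sum_{i\notin J}|d_i-q_i|<\infty$. Hence $\sum_{i\in J}\min(d_i,1-d_i)=\infty$. Cut $J$ into infinitely many finite blocks, each contributing at least $1$ to this sum. Distribute the blocks among sets $J_1,J_2,\dots$ so that each set receives infinitely many. Then $\{J_l\}$ is a partition of $J$, and the sum over every $J_l$ diverges.

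For $c\in[0,1)$, consider the auxiliary sequence
\begin{equation}\label{aux}
\{d_i\}_{i\notin J}\quad\text{together with}\quad c,0,1,0,1,\dots,
\end{equation}
and the reduced list obtained from $\{(A_j,N_j)\}$ by deleting the pairs with $1\le j\le n$. We check the hypotheses of Theorem \ref{sumthm} for these data. The exterior inequalities still hold, since diagonal entries and eigenvalues in $[0,1]$ contribute nothing to them. The sequence \eqref{aux} satisfies \eqref{summ} and \eqref{inf}, and \eqref{int} is vacuous for the reduced list. The term $c$ contributes $c$ modulo $1$ to the left side of \eqref{trace}, so we can choose $c$ to make \eqref{trace} hold. Thus some self-adjoint operator $E_0$ with the reduced list has diagonal \eqref{aux}.

Let $E_1$ be the direct sum of $E_0$ and the diagonal operator with $N_j$ entries equal to $A_j$ for $1\le j\le n$; here $N_j$ may be infinite. Then $E_1$ has the list $\{(A_j,N_j)\}$, and it has a diagonal consisting of $\{d_i\}_{i\notin J}$ and an infinite sequence $c_1,c_2,\dots$ in $[0,1]$. By Lemma \ref{chain}, $c_l$ expands to $\{d_i\}_{i\in J_l}$, while each $d_i$ with $i\notin J$ expands to itself. By Lemma \ref{subst}, there is a projection $P$ such that $E_1\oplus P$ has diagonal $\{d_i\}_{i\in I}$. This operator has the same list as $E_1$.
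\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
Theorems \ref{nonsumthm} and \ref{sumthm} cover the two alternatives in (ii).
\end{proof}

\section{Applications}

Kadison's characterization \cite{k2} was not assumed above, so we may deduce it.

\begin{cor}[Kadison]
A sequence in $[0,1]$ is a diagonal of a projection if and only if either one of $C(1/2)$ and $D(1/2)$ is infinite, or both are finite and $C(1/2)-D(1/2)\in\Z$.
\end{cor}

\begin{proof}
A basis vector on which a projection has diagonal entry $0$ or $1$ is an eigenvector. Hence appending infinitely many zeros and ones to the sequence affects neither side of the equivalence. After doing so, apply Theorem \ref{main} with $m=n=p=0$.
\end{proof}

The same argument gives the result for exactly one infinite multiplicity.

\begin{thm}[Bownik-Jasper {\cite[Theorem 6.6]{npt}}]
Let $A_{-m}<\dots<A_p$, where $m,p\ge0$, $m+p\ge1$ and $A_0=0$. Let $N_0=\infty$ and $N_j\in\N$ for $j\ne0$. A real sequence $\{d_i\}_{i=1}^\infty$ is a diagonal of a self-adjoint operator with the list $\{(A_j,N_j)\}$ if and only if
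\begin{align*}
\sum_i(A_r-d_i)_+&\le\sum_{j<r}(A_r-A_j)N_j\qquad(-m\le r\le0),\\
\sum_i(d_i-A_r)_+&\le\sum_{j>r}(A_j-A_r)N_j\qquad(0\le r\le p),
\end{align*}
and $\sum_id_i=\sum_{j\ne0}A_jN_j$.
\end{thm}

\begin{proof}
For necessity, argue as in \eqref{jensen} with the convex functions $(A_r-x)_+$, $r\le0$, and $(x-A_r)_+$, $r\ge0$, and take the trace of the operator.

Conversely, the two inequalities with $r=0$ give $\sum_i|d_i|<\infty$. Follow the proof of Theorem \ref{sumthm} with $S=\{j:j\ne0\}$, $k=0$ and $q_i=0$ for all $i$, requiring of $F$ only that $|F|\ge L$ and $\sum_{i\notin F}|d_i|\le\delta$. In place of $\varphi_t$ use $(t-x)_+$ for $t<0$ and $(x-t)_+$ for $t\ge0$. These functions vanish at $0$ and differ from $(x-t)_+$ by affine functions, so \eqref{merge} and \eqref{horn1} follow as before. Now $\nu_1=0$, so only zeros are added to the eigenvalues $A_j$, $j\in S$. Some class is infinite, and therefore the resulting operator $M\oplus\mathbf 0$ has the required list.
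\end{proof}

\begin{thebibliography}{99}

\bibitem{ar}
M. Argerami, {\it Majorisation and the Carpenter's theorem},
Integral Equations Operator Theory {\bf 82} (2015), 33--49; arXiv:1304.1232.

\bibitem{a}
W. Arveson, {\it Diagonals of normal operators with finite spectrum},
Proc. Natl. Acad. Sci. USA {\bf 104} (2007), 1152--1158.

\bibitem{carp}
M. Bownik, J. Jasper, {\it Constructive proof of the Carpenter's theorem},
Canad. Math. Bull. {\bf 57} (2014), 463--476; arXiv:1302.6632.

\bibitem{npt}
M. Bownik, J. Jasper, {\it The Schur-Horn theorem for operators with finite spectrum},
Trans. Amer. Math. Soc. {\bf 367} (2015), 5099--5140; arXiv:1302.4757.

\bibitem{nomult}
M. Bownik, J. Jasper, {\it Diagonals of self-adjoint operators with finite spectrum},
Bull. Pol. Acad. Sci. Math. {\bf 63} (2015), 249--260; arXiv:1302.5106.

\bibitem{bj1}
M. Bownik, J. Jasper, {\it Diagonals of self-adjoint operators I: compact operators}, arXiv:2212.08182.

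\bibitem{bj2}
M. Bownik, J. Jasper, {\it Diagonals of self-adjoint operators II: non-compact operators}, arXiv:2304.14468.

\bibitem{bj3}
M. Bownik, J. Jasper, {\it Diagonals of self-adjoint operators III: the kernel problem for compact operators}, arXiv:2612.05837.

\bibitem{bjs}
M. Bownik, J. Jasper, B. Siudeja, {\it The Schur-Horn theorem for unbounded operators with discrete spectrum},
Bull. Lond. Math. Soc. {\bf 49} (2017), 148--164; arXiv:1606.05236.

\bibitem{horn}
A. Horn, {\it Doubly stochastic matrices and the diagonal of a rotation matrix},
Amer. J. Math. {\bf 76} (1954), 620--630.

\bibitem{jj}
J. Jasper, {\it The Schur-Horn theorem for operators with three point spectrum},
J. Funct. Anal. {\bf 265} (2013), 1494--1521; arXiv:1010.1786.

\bibitem{k1}
R. Kadison, {\it The Pythagorean theorem. I. The finite case},
Proc. Natl. Acad. Sci. USA {\bf 99} (2002), 4178--4184.

\bibitem{k2}
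R. Kadison, {\it The Pythagorean theorem. II. The infinite discrete case},
Proc. Natl. Acad. Sci. USA {\bf 99} (2002), 5217--5222.

\bibitem{kla}
V. Kaftal, D. Larson, {\it Admissible sequences for positive operators}, arXiv:1801.04509.

\bibitem{kl}
V. Kaftal, J. Loreaux, {\it Kadison's Pythagorean theorem and essential codimension},
Integral Equations Operator Theory {\bf 87} (2017), 565--580; arXiv:1609.06754.

\bibitem{kw}
V. Kaftal, G. Weiss, {\it An infinite dimensional Schur-Horn theorem and majorization theory},
J. Funct. Anal. {\bf 259} (2010), 3115--3162.

\bibitem{lw}
J. Loreaux, G. Weiss, {\it On diagonals of operators: selfadjoint, normal and other classes}, arXiv:1905.09987.

\bibitem{moa}
A. W. Marshall, I. Olkin, B. C. Arnold, {\it Inequalities: theory of majorization and its applications},
second edition, Springer, New York, 2011.

\bibitem{mt}
V. M\"uller, Yu. Tomilov, {\it Diagonals of operators and Blaschke's enigma},
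Trans. Amer. Math. Soc. {\bf 372} (2019), 3565--3595.

\bibitem{schur}
I. Schur, {\it \"Uber eine Klasse von Mittelbildungen mit Anwendungen auf die Determinantentheorie},
Sitzungsber. Berl. Math. Ges. {\bf 22} (1923), 9--20.

\end{thebibliography}

\end{document}
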